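\documentclass{amsart}
\usepackage{amsfonts}

\newcommand{\C}{{\mathcal C}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of the $3/2$ criterion]{A short proof of the unified
Yorke--Wright $\mathbf{3/2}$-stability theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{quote}{\normalfont\fontsize{8}{10}\selectfont
{\bfseries Abstract.}
We give a short, self-contained proof of the $3/2$ criterion of Liz,
Tkachenko and Trofimchuk for scalar equations $x'(t)=f(t,x_t)$ under the
generalized Yorke condition, including the critical value $3/2$. The proof
rests on one quadratic bound for a solution after a zero. Both this bound and
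the final contradiction come from the inequality $1/\xi\geq 2-\xi$.
\par}
\end{quote}

\section{Introduction and main result}

This note concerns the global attractivity of zero for the scalar equation
\begin{equation}\label{f}
x'(t)=f(t,x_t),\qquad x_t(s)=x(t+s),\quad s\in[-1,0],
\end{equation}
with $f:\R\times\C\to\R$ and $\C=\C([-1,0],\R)$.

Three classical stability theorems for such equations share the constant
$3/2$. Myshkis \cite{my} found it for linear equations with a variable delay.
Wright \cite{wr} showed that every solution of
\begin{equation}\label{w}
x'(t)=p\,(e^{-x(t-1)}-1)
\end{equation}
tends to zero when $0<p\leq 3/2$. Yorke \cite{yo} treated functionals with
$a\M(\phi)\leq f(t,\phi)\leq -a\M(-\phi)$, where $-3/2<a<0$ and
$$
\M(\phi)=\max\Big\{0,\max_{s\in[-1,0]}\phi(s)\Big\}.
$$
Wright's nonlinearity grows too fast to obey these linear bounds. Building on
\cite{lprtt}, Liz, Tkachenko and Trofimchuk \cite{yw} covered both settings by
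using rational bounds instead. Their hypotheses {\bf (H)} are the following.
\begin{enumerate}
\item[{\bf (H1)}] $f$ is a Carath\'eodory function: it is measurable in $t$,
continuous in $\phi$, and locally dominated by an integrable function of $t$.
For each $q\in\R$ there is $\vartheta(q)\geq0$ such that $\min\phi\geq q$
implies $f(t,\phi)\leq\vartheta(q)$ for almost all $t$.
\item[{\bf (H2)}] ({\it Generalized Yorke condition.}) For some $a<0$ and
$b\geq0$,
$$
\frac{a\M(\phi)}{1+b\M(\phi)}\leq f(t,\phi)\leq
\frac{-a\M(-\phi)}{1-b\M(-\phi)}.
$$
The lower bound is required for every $\phi\in\C$, and the upper bound
whenever $b\M(-\phi)<1$.
\item[{\bf (H3)}] If a continuous function $p$ has a nonzero limit at
$+\infty$, then the integral $\int_0^{+\infty}f(s,p_s)\,ds$ is divergent.
\end{enumerate}
Since $\C$ is separable and $f$ is continuous in $\phi$, the null set in
{\bf (H1)} can be chosen independently of $\phi$. By a solution we mean a
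continuous function $x:[\alpha-1,\omega)\to\R$ which is locally absolutely
continuous on $[\alpha,\omega)$, satisfies (\ref{f}) almost everywhere there,
and cannot be continued to the right. Uniqueness is not assumed.

Our purpose is to give a simpler proof of the main result of \cite{yw}.

\begin{theorem}[{\cite[Theorem 2]{yw}}]\label{main}
Let {\bf (H)} hold, with $|a|\leq3/2$ if $b>0$ and with $|a|<3/2$ if $b=0$.
Then every solution of (\ref{f}) exists for all $t\geq\alpha$ and tends to
zero as $t\to+\infty$.
\end{theorem}

The proof in \cite{yw} bounds the upper and lower limits of a solution by two
transcendental functions $A$ and $B$, and compares these with a rational
function $R$. The ranges $|a|\leq5/4$ and $5/4\leq|a|\leq3/2$ are handled
separately. The comparison itself is imported from
\cite[Lemmas 2.1 and 2.3--2.6]{lprtt}. There it requires the Schwarz
derivative of $A$, a Riccati comparison argument, and a logarithmic inequality
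in two variables which ends with a numerical evaluation. We know of no earlier
proof of Theorem \ref{main} that avoids this analysis. For related criteria
and extensions, see \cite{dhkt,flot,ltt}.

Here all of this is replaced by Lemma \ref{key}, which serves for both signs
of the solution, all amplitudes, and all admissible $a$ and $b$. The idea is
to estimate for how long the derivative can exceed a given level, and to
integrate over the levels up to the largest one actually reached. A tangent
line to $1/\xi$, scaled by that largest level, then makes the integrand a
polynomial, with no cases to distinguish. Apart from basic integration theory,
we use only Gronwall's inequality and the local existence of a solution
through each point of $\R\times\C$ for Carath\'eodory $f$ (see
\cite[Section 2.6]{hl}).

\begin{remark}
Several ingredients are due to others. Bounding a solution by a straight line
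just before a zero, and inserting that bound into the equation, is the
classical device of \cite{my,wr,yo}. Lemma \ref{basic} is standard (compare
\cite[Lemma 2]{yw}). Quadratic bounds like (\ref{quad}) below, with $1/6$ in
place of $b/3$, are familiar from proofs of Wright's theorem and its
nonautonomous version \cite{kuang,sy,wr}. An integration of the inverse of
$ax/(1+bx)$ occurs in the proof of \cite[Lemma 2.3]{lprtt}, where it is used
to find the sign of a Schwarz derivative. What we add is the quadratic bound
under the rational condition {\bf (H2)}, its proof, and the observation that
adding reciprocals then finishes the argument.
\end{remark}

Condition {\bf (H2)} is preserved when $|a|$ is increased. We therefore put
$$
c=\max\{|a|,4/3\},\qquad \theta=c-1/2,
$$
so that $5/6\leq\theta\leq1$, and $\theta<1$ if $b=0$. Every solution
satisfies, for almost all $t\in[\alpha,\omega)$,
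\begin{align}
-x'(t)&\leq \frac{c\,\M(x_t)}{1+b\M(x_t)},\label{down}\\
x'(t)&\leq \frac{c\,\M(-x_t)}{1-b\M(-x_t)}
\qquad\text{provided that } b\M(-x_t)<1.\label{up}
\end{align}

\section{Proof of Theorem \ref{main}}

\subsection{Auxiliary results}
The hypotheses of Theorem \ref{main} are in force in this section. We call a
solution {\it oscillatory} if it has arbitrarily large zeros.

\begin{lemma}\label{basic}
Every solution $x$ has $\omega=+\infty$. If $x$ is not oscillatory, then
$x(t)\to0$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
Suppose that $\omega<+\infty$. If $b>0$, then $x'\geq-c/b$ by (\ref{down}), so
$x$ is bounded below, and {\bf (H1)} bounds $x'$ from above. If $b=0$, then
$|x'(t)|\leq c\max|x_t|$, and Gronwall's inequality bounds $x$, hence $x'$. In
both cases $x$ is Lipschitz on $[\alpha,\omega)$. It therefore extends to
$\omega$ and, by local existence, beyond $\omega$, a contradiction.

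If $x$ is not oscillatory, it eventually has constant sign. By (\ref{down})
and (\ref{up}), $|x|$ is then eventually nonincreasing, so $x$ has a finite
limit. Thus $\int_\alpha^t f(s,x_s)\,ds=x(t)-x(\alpha)$ converges as
$t\to+\infty$. By {\bf (H3)}, applied to $x$ extended to the left by a
constant, the limit of $x$ is zero.
\end{proof}

We will use twice the inequality
\begin{equation}\label{tan}
1/\xi\geq2-\xi\quad\text{for }\xi>0,\quad\text{with equality only at }\xi=1.
\end{equation}
In the next lemma $\beta$ may have either sign: the choices $(y,\beta)=(-x,b)$
and $(y,\beta)=(x,-b)$ correspond to (\ref{down}) and (\ref{up}).

\begin{lemma}\label{key}
Let $U>0$, $\beta U\leq1$ and $\tau\leq t$. Let $y$ be absolutely continuous
on $[\tau-1,t]$, with $y(\tau)=0$ and $y'\leq cU$ almost everywhere. Put
$\mu(s)=\M(-y_s)$, and assume that
\begin{equation}\label{hyp}
1+\beta\mu(s)>0,\qquad y'(s)\leq\frac{c\,\mu(s)}{1+\beta\mu(s)}
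\qquad\text{for almost all }s\in[\tau,t].
\end{equation}
Then
$$
y(t)\leq U\Big(\theta-\frac{\beta U}{3}\Big).
$$
\end{lemma}

\begin{proof}
The right-hand side is positive, so we may assume that $y(t)>0$. After moving
$\tau$ to the last zero of $y$, we have $y\geq0$ on $[\tau,t]$. Set
$$
W=\frac1c\,\esssup_{[\tau,t]}y'\in(0,U],\qquad
E_w=\{s\in[\tau,t]:y'(s)>cw\}.
$$

Fix $w\in(0,W)$. Then $\beta w<1$, and $E_w$ has Lebesgue measure $|E_w|>0$.
For almost every $s\in E_w$, (\ref{hyp}) gives $\mu(s)>w/(1-\beta w)>0$. Since
$y\geq0$ on $[\tau,t]$, we have $\mu(s)=-y(\sigma)$ for some
$\sigma\in[s-1,\tau)$. Hence
$$
\frac{w}{1-\beta w}<\mu(s)=\int_\sigma^\tau y'(u)\,du\leq cU\big(1-(s-\tau)\big).
$$
This is an upper bound for $s-\tau$, and it yields
$$
c\,|E_w|\leq c-\frac{w}{U(1-\beta w)}
\leq c-\frac{2w}{W}+\frac{Uw(1-\beta w)}{W^2},
$$
where the second step is (\ref{tan}) with $\xi=U(1-\beta w)/W$, multiplied by
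$w/W$. By Fubini's theorem,
$$
y(t)\leq\int_\tau^t\max\{y'(s),0\}\,ds=\int_0^W c\,|E_w|\,dw
\leq\frac U2+W\Big(c-1-\frac{\beta U}{3}\Big).
$$
The last bracket is nonnegative, because $c\geq4/3$ and $\beta U\leq1$. We may
therefore replace $W$ by $U$, which gives the assertion.
\end{proof}

\begin{corollary}\label{bdd}
An oscillatory solution $x$ is bounded, and $-bx(t)\leq2/3$ for all large $t$.
\end{corollary}

\begin{proof}
Fix a zero $\tau\geq\alpha+1$ of $x$. If $b>0$, then (\ref{down}) allows us to
apply Lemma \ref{key} with $(y,\beta,U)=(-x,b,1/b)$. We get
$-x(t)\leq2/(3b)$ for $t\geq\tau$. So (\ref{up}) applies for $t\geq\tau+1$,
and gives $x'\leq2c/b$ there. Now Lemma \ref{key} with
$(y,\beta,U)=(x,-b,2/b)$, started at a zero beyond $\tau+2$, bounds $x$ from
above.

If $b=0$, take $t>\tau$ with $K=\max_{[\alpha-1,t]}|x|>0$. Lemma \ref{key}
with $(y,\beta,U)=(\pm x,0,K)$ gives $|x|\leq\theta K<K$ on $[\tau,t]$. Hence
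$K=\max_{[\alpha-1,\tau]}|x|$, which does not depend on $t$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{basic}, we need only consider an oscillatory solution $x$. By
Corollary \ref{bdd}, the numbers
$$
M=\limsup_{t\to+\infty}x(t),\quad N=\limsup_{t\to+\infty}(-x(t)),\quad
U=\frac{M}{1+bM},\quad V=\frac{N}{1-bN}
$$
are finite and nonnegative, with $bN<1$ and $bU<1$. Take $\varepsilon>0$ with
$b(U+\varepsilon)\leq1$. For almost all large $t$, both (\ref{down}) and
(\ref{up}) apply, and they give $-x'(t)\leq c(U+\varepsilon)$ and
$x'(t)\leq c(V+\varepsilon)$. Starting at a sufficiently large zero of $x$,
apply Lemma \ref{key} to the triples $(-x,b,U+\varepsilon)$ and
$(x,-b,V+\varepsilon)$. Letting $t\to+\infty$ and then $\varepsilon\to0$, we
obtain
\begin{equation}\label{quad}
N\leq U\Big(\theta-\frac{bU}{3}\Big),\qquad
M\leq V\Big(\theta+\frac{bV}{3}\Big).
\end{equation}

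If one of $M$, $N$ is zero, then so is the other, and $x(t)\to0$. Suppose that
both are positive. Since $b>0$ or $\theta<1$, we have $N/U<1$. Thus
(\ref{tan}), (\ref{quad}) and $\theta\leq1$ give
\begin{equation}\label{rec}
\frac1N>\frac1U\Big(2-\frac NU\Big)\geq\frac1U+\frac b3,\qquad
\frac1M\geq\frac1V\Big(2-\frac MV\Big)\geq\frac1V-\frac b3.
\end{equation}
Adding these inequalities, we reach the contradiction
$$
\frac1M+\frac1N>\frac1U+\frac1V=\Big(\frac1M+b\Big)+\Big(\frac1N-b\Big).
$$
The theorem is proved. \qed

\begin{remark}
For $b=1$, the first part of (\ref{rec}) says that $-N>R(M)$, where
$R(x)=-x/(1+4x/3)$. This is the rational function of \cite{lprtt,yw} at
$a=-3/2$, reached here without the functions $A$ and $B$.
\end{remark}

\section{An application}

The Schwarz derivative is not needed to pass from Theorem \ref{main} to
Wright's theorem either. We show this for the following known version with a
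variable delay (see \cite[Section 3]{yw} for more general models).

\begin{corollary}
Let $h:\R\to[0,1]$ be measurable and $0<p\leq3/2$. Then every positive
solution of
$$
z'(t)=p\,z(t)\big(1-z(t-h(t))\big)
$$
tends to $1$ as $t\to+\infty$.
\end{corollary}

\begin{proof}
The function $x=-\ln z$ solves (\ref{f}) with
$f(t,\phi)=p\,(e^{-\phi(-h(t))}-1)$; for $h\equiv1$ this is (\ref{w}).
Hypothesis {\bf (H1)} holds with $\vartheta(q)=pe^{-q}$, and {\bf (H3)} holds
because the integrand has a nonzero limit. Next,
$g(u)=(2+u)e^{-u}+u-2$ satisfies $g(0)=0$ and $g'(u)=1-(1+u)e^{-u}\geq0$, so
$ug(u)\geq0$. With $r(u)=-pu/(1+u/2)$, we have
$$
p\,(e^{-u}-1)-r(u)=\frac{p\,g(u)}{2+u},\qquad u>-2.
$$
Hence $p\,(e^{-u}-1)$ lies between $0$ and $r(u)$ for $u>-2$, and it is
positive for $u\leq-2$. As $r$ decreases on $(-2,+\infty)$, {\bf (H2)} holds
with $a=-p$ and $b=1/2$. Theorem \ref{main} gives $x(t)\to0$.
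\end{proof}

\end{document}
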